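\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{tfagain}{Theorem~\ref{thm:tf}}
\newcommand{\cp}{\,\square\,}

\begin{document}

\title{A characterization of well-covered Cartesian products of noncomplete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartnell and Rall proved that a well-covered Cartesian product has a well-covered factor. We show that this is the first in a sequence of necessary conditions, one for each degree threshold, and that together these conditions are sufficient when the factors are connected and not complete. In particular, the Cartesian square of a connected graph is well-covered only if the graph is complete. We also determine when the product of a complete graph and a triangle-free graph is well-covered, which proves a conjecture of Hartnell, Rall and Wash.
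\end{abstract}

{\small {\bf Keywords:} well-covered, Cartesian product, class $W_p$, prism} \\
\indent {\small {\bf AMS subject classification: 05C69, 05C76}}

\section{Introduction}

A graph is {\it well-covered} (Plummer~\cite{p1970}) if no two of its maximal independent sets differ in size. Staples~\cite{s1979} refined this notion to a chain of classes $W_1\supseteq W_2\supseteq\cdots$. A graph belongs to $W_p$ if any $p$ pairwise disjoint independent sets can be enlarged to $p$ pairwise disjoint maximum independent sets, so $W_1$ is the class of well-covered graphs.

Topp and Volkmann~\cite{tv1992} asked whether a well-covered Cartesian product must have a well-covered factor. Fradkin~\cite{f2009} confirmed this for triangle-free factors, and Hartnell and Rall~\cite{hr2013} proved it in general: if $G\cp H$ is well-covered, then so is $G$ or $H$. This condition is far from sufficient, and Hartnell, Rall and Wash posed the following problem.

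\begin{ques}[\cite{hrw2018}] \label{ques:1}
Given a graph $H$, for which graphs $G$ is $G\cp H$ well-covered?
\end{ques}

They showed that if two nontrivial connected triangle-free graphs have a well-covered product, then one of them is $K_2$, and they found all such products when both factors have girth at least $5$. They considered a characterization unlikely once triangles are allowed. Recently Ma, Vu and Zhang~\cite{mvz2026} proved that if $G$ is a connected chordal graph or a connected abelian Cayley graph, then $G\cp G$ is well-covered only when $G$ is complete. They asked whether an arbitrary connected graph $G$ must be complete under the stronger assumption that all distance powers of $G\cp G$ are well-covered.

We answer Question~\ref{ques:1} for all connected noncomplete factors by applying Staples' condition to subsets of a graph. For $U\subseteq V(G)$ let $\alpha(U)$ be the largest size of an independent subset of $U$. For $p\ge1$, call $U$ a {\it $W_p$-set} of $G$ if
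\[
|U-N[I]|\ge p \quad\text{for every independent set $I$ of $G$ with } |I\cap U|<\alpha(U).
\]
Let $V_t(G)$ be the set of vertices of degree at least $t$. We say that $G$ is {\it well-covered at level $t$} if $V_t(G)$ is a $W_{t+1}$-set of $G$. For $t=0$ this says that $G$ is well-covered, for $t\le\delta(G)$ it says that $G\in W_{t+1}$, and for $t>\Delta(G)$ it holds vacuously. Our main theorem contains that of~\cite{hr2013} as the case $t=0$.

\begin{thm} \label{thm:main}
If $G\cp H$ is well-covered, then for every $t\ge0$ at least one of $G$ and $H$ is well-covered at level $t$. The converse holds if neither $G$ nor $H$ has a complete component.
\end{thm}

It follows that a connected graph with a well-covered Cartesian square is complete, which answers the question of Ma, Vu and Zhang. A complete graph is well-covered at every level, so complete factors need a separate treatment. For them we prove the following.

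\begin{thm} \label{thm:tf}
Let $G$ be a nontrivial connected triangle-free graph. Then $G\cp K_2$ is well-covered if and only if $G\in W_2$. For $n\ge3$, the graph $G\cp K_n$ is well-covered if and only if $\Delta(G)<n$.
\end{thm}

Both conditions were shown to be sufficient in~\cite{hrw2018}. Necessity for $K_2$ was proved there for girth at least $5$ and, in an equivalent form, conjectured for girth $4$. The products of nontrivial connected graphs that we do not characterize are those of a complete graph with a noncomplete graph that contains a triangle. We give examples showing that the natural criterion fails for them.

Section~\ref{sec:defs} fixes notation and collects the basic properties of $W_p$-sets. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:tf} in Section~\ref{sec:complete}.

\section{Definitions} \label{sec:defs}

Graphs are finite and simple. For a set $I$ of vertices, $N(I)$ is the set of vertices with a neighbor in $I$, and $N[I]=I\cup N(I)$. The set $I$ {\it dominates} $U$ if $U\subseteq N[I]$. We abbreviate $I\cup\{x\}$ and $I-\{x\}$ to $I+x$ and $I-x$. An {\it $\alpha(U)$-set} is an independent subset of $U$ of size $\alpha(U)$; such a set dominates $U$. A vertex $x$ is {\it isolatable}~\cite{hr2013} if some independent set of $G-N[x]$ dominates $N(x)$.

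The {\it Cartesian product} $G\cp H$ has vertex set $V(G)\times V(H)$, two vertices being adjacent when they agree in one coordinate and are adjacent in the other. A product $A\times B$ of independent sets is independent. If $A\cap A'=\emptyset$, then no edge joins $A\times B$ to $A'\times B'$ provided that $B\cap B'=\emptyset$ or that no edge joins $A$ to $A'$. The same is true with the coordinates exchanged.

A set $U$ is a $W_1$-set exactly when all maximal independent sets of the graph meet $U$ in the same number of vertices, and that number is then $\alpha(U)$. Hence a disjoint union of $W_1$-sets is a $W_1$-set, and so is the difference of two nested $W_1$-sets. By~\cite[Theorem 3.1]{hlmp2026}, a graph $G$ belongs to $W_p$ if and only if it is well-covered and every independent set of size $\alpha(G)-1$ leaves at least $p$ vertices undominated. In other words, $G\in W_p$ if and only if $V(G)$ is a $W_p$-set.

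As in~\cite[Lemma 3]{hr2013}, we note that if $I$ is independent and $|I\cap U|=\alpha(U)-1$, then $U-N[I]$ is a clique, since two nonadjacent vertices of it could both be added to $I$.

\begin{lem} \label{lem:basic}
Let $U$ be a $W_p$-set of $G$, and let $I$ be independent in $G$.
\begin{enumerate}
\item[(a)] If $|I\cap U|<\alpha(U)$, then $U-N[I]$ contains a clique of order $p$.
\item[(b)] If $X$ is a union of fewer than $p$ independent sets, then by adding vertices of $U-X$ we can enlarge $I$ to an independent set with $\alpha(U)$ vertices in $U$.
\item[(c)] If $I$ is maximal and $x\in I\cap U$, then $U-N[I-x]$ is a clique of order at least $p$ that contains $x$. In particular, every vertex of $U$ has degree at least $p-1$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), add undominated vertices of $U$ to $I$ one at a time until it has $\alpha(U)-1$ vertices in $U$. At least $p$ vertices of $U$ are still undominated, and they form a clique. A clique of order $p$ is not contained in $X$, so (b) follows by repeated use of (a). Part (c) holds because $I-x$ has $\alpha(U)-1$ vertices in $U$.
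\end{proof}

The next lemma generalizes the exchange that ends the proof in~\cite{hr2013}.

\begin{lem} \label{lem:avoid}
Let $U\subseteq V(G)$, and suppose that for each independent set $I$ of $G$ the set $U-N[I]$ is empty or has at least $p$ vertices. If $X$ is a union of fewer than $p$ independent sets, then some $\alpha(U)$-set is disjoint from $X$.
\end{lem}
\begin{proof}
Choose an $\alpha(U)$-set $A$ with $|A\cap X|$ minimum. If $a\in A\cap X$, then $U-N[A-a]$ is a nonempty clique. It has order at least $p$ and so contains a vertex $b\notin X$. Now $A-a+b$ contradicts the choice of $A$.
\end{proof}

\begin{lem} \label{lem:consecutive}
If $G$ has no complete component and is well-covered at levels $t$ and $t+1$, then no vertex of $G$ has degree $t$.
\end{lem}
\begin{proof}
Suppose that $x$ has degree $t$, and let $M$ be a maximal independent set containing $x$. By Lemma~\ref{lem:basic}(c), $V_t(G)-N[M-x]$ is a clique of order at least $t+1$. This clique is not a component, so it contains a vertex $z$ of degree greater than $t$. The independent set $M-x+z$ has more vertices in $V_{t+1}(G)$ than $M$ does. This is impossible, since $V_{t+1}(G)$ is a $W_1$-set.
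\end{proof}

\section{Main Results} \label{sec:main}

We begin with a source of $W_1$-sets in a product, which extends a pigeonhole argument from~\cite[Section 2]{hrw2018}, and with a test that every $W_1$-set must pass.

\begin{lem} \label{lem:layer}
If $Q$ is a $W_p$-set of $H$ and $x$ has degree less than $p$ in $G$, then $\{x\}\times Q$ is a $W_1$-set of $G\cp H$.
\end{lem}
\begin{proof}
Let $M$ be a maximal independent set of $G\cp H$. For $u\in V(G)$ put $M_u=\{h:(u,h)\in M\}$, and let $X$ be the union of the independent sets $M_u$ with $u\in N(x)$. Since $M$ is maximal, $M_x$ dominates $Q-X$. Lemma~\ref{lem:basic}(b) now gives $|M_x\cap Q|=\alpha(Q)$.
\end{proof}

\begin{lem} \label{lem:exchange}
Let $\Omega$ be a $W_1$-set of a graph, let $S\subseteq\Omega$ be independent, and let $R=N[S]\cap\Omega$. If an independent set $T$ dominates $R$, then $|T\cap R|\ge|S|$.
\end{lem}
\begin{proof}
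Extend $T$ to a maximal independent set $M$. Then $M\cap R=T\cap R$. Hence $((M\cap\Omega)-R)\cup S$ is an independent subset of $\Omega$ of size $\alpha(\Omega)-|T\cap R|+|S|$.
\end{proof}

Our aim is to show that where one factor stops satisfying the $W_p$ condition, the other must take over. Two lemmas prepare for this. A list such as $E_3,\ldots,E_q$ is empty when $q\le2$.

\begin{lem} \label{lem:frame}
Suppose that $H$ has no complete component and that $Q$ is a $W_q$-set but not a $W_{q+1}$-set of $H$. Then there are an independent set $J$ of $H$ and pairwise disjoint $\alpha(Q)$-sets $E_3,\ldots,E_q$ such that
\begin{enumerate}
\item[(a)] $F=Q-N[J]$ is a clique $\{y_1,\ldots,y_q\}$ of order $q$;
\item[(b)] $y_i\in E_i$ and $E_i\cap J=\emptyset$ for $3\le i\le q$;
\item[(c)] every vertex of $F$ has a neighbor in $Q-(F\cup E_3\cup\cdots\cup E_q)$.
\end{enumerate}
\end{lem}
\begin{proof}
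Some independent set $J$ satisfies $|J\cap Q|<\alpha(Q)$ and $|Q-N[J]|\le q$, and Lemma~\ref{lem:basic}(a) yields (a). As $F$ is not a component, some $y\in F$ has a neighbor $y'\notin F$. Apply Lemma~\ref{lem:basic}(b) to $\{y'\}$ with $X=F-y$, and intersect the resulting set with $Q$. This gives an $\alpha(Q)$-set $C$ disjoint from $F$.

For $i=3,\ldots,q$ in turn, use Lemma~\ref{lem:basic}(b) to enlarge $\{y_i\}$ to an $\alpha(Q)$-set $E_i$ that avoids the $i-1$ independent sets $J,C,E_3,\ldots,E_{i-1}$. None of these contains $y_i$, since $F$ is a clique disjoint from $J\cup C$. Then (b) holds, and (c) holds because $C$ dominates $F$.
\end{proof}

The following construction develops the one used for an isolatable vertex in~\cite[Theorem 4]{hr2013}.

\begin{lem} \label{lem:block}
Let $U\times Q$ be a $W_1$-set of $G\cp H$, where $Q$ is a $W_q$-set of $H$. Let $I$ and $J$ be independent in $G$ and $H$, respectively. Suppose that $Q-N[J]$ is a clique $\{y_1,\ldots,y_q\}$ of order $q$, and that $U-N[I]$ has $k$ vertices, one of which has degree at least $q$ in $G$. Let $E_2,\ldots,E_q$ be pairwise disjoint independent subsets of $Q-J$ with $y_i\in E_i$, at least $k-1$ of which are $\alpha(Q)$-sets. Then $N(y_1)\subseteq E_2\cup\cdots\cup E_q$.
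\end{lem}
\begin{proof}
Put $E_1=\{y_1\}$, and suppose that $y_1$ has a neighbor $y'$ outside $X=E_2\cup\cdots\cup E_q$. Applying Lemma~\ref{lem:basic}(b) to $\{y'\}$ and intersecting with $Q$, we obtain an $\alpha(Q)$-set $C$ disjoint from $E_1,\ldots,E_q$.

Let $x\in U-N[I]$ have degree at least $q$. It has at most $k-1$ neighbors in $U-N[I]$. We can therefore choose distinct neighbors $u_1,\ldots,u_q$ of $x$ so that each neighbor of $x$ in $U-N[I]$ is some $u_i$ for which $E_i$ is an $\alpha(Q)$-set. Let
\[
T=(I\times C)\cup(\{x\}\times J)\cup\bigcup_{i=1}^q(\{u_i\}\times E_i).
\]
The first factors of these products are pairwise disjoint. So are the second factors, except possibly for $C$ and $J$, and $x$ has no neighbor in $I$. Hence $T$ is independent.

We use Lemma~\ref{lem:exchange} with $\Omega=U\times Q$ and $S=\{x\}\times C$, for which
\[
R=(\{x\}\times Q)\cup\bigl((N(x)\cap U)\times C\bigr).
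\]
The vertex $(x,y_i)$ is dominated by $(u_i,y_i)$, and the rest of $\{x\}\times Q$ by $\{x\}\times J$. For $u\in N(x)\cap U$, the set $\{u\}\times C$ is dominated by $I\times C$ if $u\in N[I]$, and otherwise by $\{u_i\}\times E_i$, where $u=u_i$. So $T$ dominates $R$. However, $T\cap R=\{x\}\times(J\cap Q)$, and $|J\cap Q|<\alpha(Q)=|S|$ because $J+y_1$ is independent. This is a contradiction.
\end{proof}

\begin{thm} \label{thm:key}
Let $G$ and $H$ have no complete component, and let $U\times Q$ be a $W_1$-set of $G\cp H$. Suppose that $Q$ is a $W_q$-set but not a $W_{q+1}$-set of $H$, and that $U\subseteq V_q(G)$. Then $U$ is a $W_{q+1}$-set of $G$.
\end{thm}
\begin{proof}
Take $J$, $y_1,\ldots,y_q$ and $E_3,\ldots,E_q$ from Lemma~\ref{lem:frame}. Throughout, Lemma~\ref{lem:exchange} is used with $\Omega=U\times Q$.

First suppose that $1\le|U-N[I]|\le q-1$ for some independent set $I$ of $G$. Lemma~\ref{lem:block} then applies with $E_2=\{y_2\}$, and its conclusion contradicts Lemma~\ref{lem:frame}(c). Thus $U-N[I]$ is always empty or of size at least $q$.

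Next let $B$ be any maximal independent set of $G$. By Lemma~\ref{lem:avoid} we can choose $\alpha(U)$-sets $A_2,\ldots,A_q$ in turn so that $B,A_2,\ldots,A_q$ are pairwise disjoint, and then an $\alpha(U)$-set $A$ disjoint from $A_2,\ldots,A_q$. Since $y_1$ has no neighbor in $J$, the set
\[
T=(A\times J)\cup(B\times\{y_1\})\cup\bigcup_{i=2}^q(A_i\times\{y_i\})
\]
is independent. For $S=A\times\{y_1\}$ we have $R=(U\times\{y_1\})\cup(A\times(N(y_1)\cap Q))$. Here $U\times\{y_1\}$ is dominated by $B\times\{y_1\}$, each $A\times\{y_i\}$ with $i\ge2$ by $A_i\times\{y_i\}$, and the rest of $R$ by $A\times J$. As $T\cap R=(B\cap U)\times\{y_1\}$, Lemma~\ref{lem:exchange} gives $|B\cap U|\ge\alpha(U)$. So $U$ is a $W_1$-set, and by the previous paragraph it is a $W_q$-set.

Assume now that $U$ is not a $W_{q+1}$-set. Lemma~\ref{lem:frame}, applied in $G$, gives an independent set $I$, a clique $U-N[I]=\{x_1,\ldots,x_q\}$ and $\alpha(U)$-sets $D_3,\ldots,D_q$ with the corresponding properties. If $q=1$, then Lemma~\ref{lem:block} says that $y_1$ has no neighbors, which is false. Hence $q\ge2$. Put
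\[
U'=U-(D_3\cup\cdots\cup D_q),\qquad Q'=Q-(E_3\cup\cdots\cup E_q),
\]
and for $j=1,2$ let $X_j=N(x_j)\cap U'$ and $Y_j=N(y_j)\cap Q'$. We have $x_1,x_2\in U'$ and $y_1,y_2\in Q'$, so by Lemma~\ref{lem:frame}(c) each of $X_1,X_2,Y_1,Y_2$ has at least two vertices.

By Lemma~\ref{lem:basic}(b), $y_2$ lies in an $\alpha(Q)$-set $E_2$ disjoint from $J,E_3,\ldots,E_q$. Lemma~\ref{lem:block} with $k=q$ gives $Y_1\subseteq E_2$, so $Y_1$ is independent. Exchanging $y_1$ and $y_2$ shows that $Y_2$ is independent. Since $y_1$ has degree at least $q$, we may also exchange the roles of $G$ and $H$, so $X_1$ and $X_2$ are independent. As $x_2\in X_1$ and $y_2\in Y_1$, it follows that $X_1\cap X_2=\emptyset$ and $Y_1\cap Y_2=\emptyset$.

We finish by adapting a configuration used for triangle-free factors in~\cite[Section 3]{hrw2018}. Let
\[
T_1=X_1\times(Y_2-y_1),\qquad T_2=(X_2-x_1)\times(Y_1-y_2),\qquad T_3=\bigcup_{i=3}^q(D_i\times E_i),
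\]
and now put $T=\{(x_1,y_1)\}\cup T_1\cup T_2\cup T_3$. The products that make up $T$ have pairwise disjoint first factors and pairwise disjoint second factors, so $T$ is independent. Let $S=\{(x_1,y_2),(x_2,y_1)\}$ and $R=N[S]\cap\Omega$. The set $T_3$ is disjoint from $R$ and dominates $\Omega-(U'\times Q')$. Apart from $(x_1,y_1)$, every vertex of $R\cap(U'\times Q')$ lies in one of the sets
\begin{gather*}
S,\qquad (X_1\times\{y_2\})\cup(\{x_1\}\times(Y_2-y_1)),\\
((X_2-x_1)\times\{y_1\})\cup(\{x_2\}\times(Y_1-y_2)).
\end{gather*}
Such a vertex has a neighbor in $\{(x_1,y_1)\}$, $T_1$ or $T_2$, respectively, and therefore is not in $T$. So $T$ dominates $R$ and $|T\cap R|=1<|S|$, contrary to Lemma~\ref{lem:exchange}.
\end{proof}

The main theorem now follows by induction on the level.

\begin{mainagain}
If $G\cp H$ is well-covered, then for every $t\ge0$ at least one of $G$ and $H$ is well-covered at level $t$. The converse holds if neither $G$ nor $H$ has a complete component.
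\end{mainagain}
\begin{proof}
Write $\Omega_t=V_t(G)\times V_t(H)$. Let $G\cp H$ be well-covered, and assume for now that neither factor has a complete component. We prove by induction on $t$ that $\Omega_t$ is a $W_1$-set and that one of the factors is well-covered at level $t$. For $t=0$ this is the hypothesis together with the theorem of Hartnell and Rall~\cite{hr2013}.

Let $t\ge1$. By induction and symmetry we may assume that $Q=V_{t-1}(H)$ is a $W_t$-set. Put $U=V_t(G)$. The set $U\times Q$ is obtained from $\Omega_{t-1}$ by removing the sets $\{x\}\times Q$ with $\deg(x)=t-1$, so it is a $W_1$-set by Lemma~\ref{lem:layer}. If $Q$ is a $W_{t+1}$-set, then $Q=V_t(H)$ by Lemma~\ref{lem:basic}(c), and both assertions hold. Otherwise Theorem~\ref{thm:key} shows that $U$ is a $W_{t+1}$-set, that is, $G$ is well-covered at level $t$. In this case Lemma~\ref{lem:layer}, with the factors exchanged, shows that $U\times\{y\}$ is a $W_1$-set whenever $\deg(y)=t-1$. Removing these sets from $U\times Q$ leaves $\Omega_t$, which completes the induction.

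Now let $G$ and $H$ be arbitrary. A complete graph is well-covered at every level, and a graph is well-covered at level $t$ if all its components are. If both $G$ and $H$ failed at level $t$, each would therefore have a noncomplete component that fails at level $t$. The product of these two components is a component of $G\cp H$ and so is well-covered, contradicting what we have just proved.

For the converse, the sets $\Omega_t-\Omega_{t+1}$ partition $V(G\cp H)$, so it is enough to show that each is a $W_1$-set. Fix $t$, and assume by symmetry that $H$ is well-covered at level $t$. The set $\Omega_t-\Omega_{t+1}$ is the disjoint union of the sets $\{x\}\times V_t(H)$ with $\deg(x)=t$ and the sets $V_{t+1}(G)\times\{y\}$ with $\deg(y)=t$. Those of the first kind are $W_1$-sets by Lemma~\ref{lem:layer}. If there are any of the second kind, then by Lemma~\ref{lem:consecutive} the graph $H$ is not well-covered at level $t+1$. Then $G$ is, and Lemma~\ref{lem:layer} applies to these sets too.
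\end{proof}

\begin{cor} \label{cor:main}
Let $G$ and $H$ be graphs.
\begin{enumerate}
\item[(a)] If $G\cp H$ is well-covered and both factors have minimum degree at least $k$, then one of them belongs to $W_{k+1}$.
\item[(b)] If $G$ is connected, then $G\cp G$ is well-covered if and only if $G$ is complete.
\item[(c)] If $G$ and $H$ are connected, noncomplete and regular of degrees $r\le s$, respectively, then $G\cp H$ is well-covered if and only if $H\in W_{r+1}$.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) is the case $t=k$ of Theorem~\ref{thm:main}. Every graph $G$ is well-covered at all levels above $\Delta(G)$. By Lemma~\ref{lem:consecutive}, a connected noncomplete graph $G$ is therefore not well-covered at level $\Delta(G)$. Taking $t=\Delta(G)$ gives necessity in (b) and (c). Sufficiency follows from Lemma~\ref{lem:layer}.
\end{proof}

The product $K_{k+1}\cp K_{k+1}$ shows that the index in (a) is best possible.

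The factor that is well-covered at level $t$ can change arbitrarily often as $t$ grows. To see this, take at least two disjoint cliques, choose one vertex in each, and join the chosen vertices in a path. If one of these cliques has order $n$, then it is a $W_{n-1}$-set and its vertices have degrees between $n-1$ and $n+1$. So the graph is well-covered at every level that differs by at least $2$ from all the clique orders. By Lemma~\ref{lem:consecutive} it fails at level $n-1$ or $n$ for each clique order $n$. If $G$ is built from the orders $3,9,15,\ldots$ and $H$ from $6,12,18,\ldots$, then $G\cp H$ is well-covered while the two factors fail alternately.

\section{Complete Factors} \label{sec:complete}

An independent set of $G\cp K_n$ is the same as a {\it partial $n$-coloring} of $G$, that is, a list of $n$ pairwise disjoint independent sets. It is maximal when every uncolored vertex has a neighbor in each of the $n$ classes. We call a partial $2$-coloring a {\it pair}. Applying Lemma~\ref{lem:layer} to the sets $V_n(G)\times\{i\}$, and to the sets $\{x\}\times V(K_n)$ with $\deg(x)<n$, we see that
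\begin{equation} \label{eq:suff}
\text{if $V_n(G)$ is a $W_n$-set of $G$, then $G\cp K_n$ is well-covered.}
\end{equation}

The converse of \eqref{eq:suff} is false. Each of the following graphs has minimum degree at least $n$ and is not well-covered, although its product with $K_n$ is. For $n=2$, Ma, Vu and Zhang~\cite{mvz2026} give the $3$-sun. Another example is the incidence graph of the Fano plane with all edges between points added. Since the Fano plane is self-dual and not $2$-colorable, a maximal pair must color a point. It then colors one point and seven lines, or two points and six lines. For $n=3$, take the wheel with five rim vertices. A maximal partial $3$-coloring colors either the hub and four rim vertices, or all five rim vertices.

We show that no such examples are triangle-free. The next theorem contains the conjecture of~\cite{hrw2018} that a connected graph $G$ of girth $4$ has no isolatable vertex if $G\cp K_2$ is well-covered. The extremal choice by which the proof finds a complete bipartite subgraph is a familiar device for well-covered graphs; compare~\cite{cer1998}.

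\begin{thm} \label{thm:prism}
If $G$ is triangle-free and $G\cp K_2$ is well-covered, then every isolatable vertex of $G$ is isolated.
\end{thm}
\begin{proof}
Let $m=\alpha(G\cp K_2)$. For a vertex $v$ write $G_v=G-N[v]$, and call an independent set of $G_v$ {\it $v$-good} if it dominates $N(v)$. If $(A,B)$ is a maximal pair of $G_v$, then $(A+v,\,B\cup(N(v)-N(B)))$ is a maximal pair of $G$, because $N(v)$ is independent. By symmetry,
\begin{equation} \label{eq:defect}
|N(v)-N(A)|=|N(v)-N(B)|=m-1-|A|-|B|.
\end{equation}
We call this number the {\it defect} of $(A,B)$. For a $v$-good set $A$ there are two consequences.
\begin{enumerate}
\item[(i)] Every maximal independent set $B$ of $G_v-A$ is $v$-good.
\item[(ii)] If $C$ is a maximal independent set of $G_v$ and some vertex $u$ of $G_v-A$ is adjacent to all of $C-A$, then $C$ is $v$-good.
\end{enumerate}
For (i), enlarge $A$ to a maximal independent set $A'$ of $G_v-B$; then $(A',B)$ is a maximal pair of defect $0$. For (ii), take a maximal independent set $B$ of $G_v-A$ containing $u$. It is disjoint from $C$, so two applications of (i) show that $B$ and then $C$ are $v$-good.

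Suppose that $x$ is isolatable and that $Y=N(x)$ is nonempty. Some maximal independent set of $G_x$ is $x$-good. Not all of them are: by (i), no $x$-good set contains $N(y)-x$ for a vertex $y\in Y$. Choose maximal independent sets $C$ and $D$ of $G_x$ such that $D$ is $x$-good, $C$ is not, and $Z=C\cap D$ is as large as possible. The sets $C_0=C-Z$ and $D_0=D-Z$ are nonempty. Each $c\in C_0$ is adjacent to each $d\in D_0$, since otherwise a maximal independent set of $G_x$ containing $Z+c+d$ could replace $C$ or $D$. Every vertex of $G_x$ outside $C\cup D$ has a neighbor in $Z$, since otherwise it would have neighbors in both $C_0$ and $D_0$ and lie in a triangle.

We show that $|C_0|=|D_0|=1$. Let $A$ be a maximal independent set of $G_x-(C\cup D)$. Then
\[
P_1=(A\cup(C_0-N(A)),\,D)\qquad\text{and}\qquad P_2=(A\cup(D_0-N(A)),\,C)
\]
are maximal pairs of $G_x$. The defect of $P_1$ is $0$, and that of $P_2$ is some $k>0$. Hence $Y_1=Y-N(A)$ is dominated by $C_0-N(A)$, and $Y_2=Y-N(Z)$ is dominated by $D_0$. As $G$ is triangle-free, no edge joins $Y_1$ to $D_0$ or $Y_2$ to $C_0$. Applying \eqref{eq:defect} to $P_2$ now gives $|Y_1|=|Y_2|=k$.

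Choose $c\in C_0-N(A)$ with a neighbor in $Y_1$. If $C_0\ne\{c\}$, then $(A+c,\,C-c)$ is a maximal pair of $G_x$. Its first class leaves fewer than $k$ vertices of $Y$ undominated and its second leaves exactly $k$, contrary to \eqref{eq:defect}. So $C_0=\{c\}$, $P_1=(A+c,D)$ and $m=|A|+|D|+2$. Since $(A\cup Y_1,\,D+x)$ is a pair of $G$, we get $k=1$. Write $Y_2=\{y\}$. For each $d\in D_0$, statement (ii) with $u=d$ shows that $D-d$ is not $x$-good, so $d$ is the only neighbor of $y$ in $D$. Thus $D_0$ consists of a single vertex $d$.

By (ii), applied to the $x$-good set $D$, the only neighbor of $c$ in $G_x$ is $d$. The pairs $P_1$ and $P_2$ have different sizes, so $d\in N(A)$. Hence $d$ has a neighbor in $G_x$ other than $c$.

We have $N(c)\subseteq(Y-y)+d$, so $Z+y$ is $c$-good. The set $Z+x$ is maximal independent in $G_c$, because $C+x$ is maximal independent in $G$. It does not dominate $d$ and so is not $c$-good. By (ii) with $v=c$, no vertex of $G_c-(Z+y)$ is adjacent to $x$. That is, $Y-y\subseteq N(c)$.

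Finally, $N(d)-Y$ and $N(y)-x$ are disjoint independent sets of $G_x$, since $d$ and $y$ are adjacent and $G$ is triangle-free. Enlarge them, in this order, to a maximal pair $(A',B')$ of $G_x$. Then $c\in A'$ and $d\in B'$. The defect is at least $1$, because $y$ has no neighbor in $A'$. No uncolored vertex of $G_x$ is adjacent to $c$ or $d$, and $d$ has a neighbor in $A'-c$. Therefore $(A'-c,\,B'-d+c)$ is also a maximal pair of $G_x$. It has one vertex fewer, so its defect is at least $2$. This is impossible, since $c$ dominates $Y-y$.
\end{proof}

\begin{tfagain}
Let $G$ be a nontrivial connected triangle-free graph. Then $G\cp K_2$ is well-covered if and only if $G\in W_2$. For $n\ge3$, the graph $G\cp K_n$ is well-covered if and only if $\Delta(G)<n$.
\end{tfagain}
\begin{proof}
Both conditions are sufficient by \eqref{eq:suff}. Suppose that $G\cp K_2$ is well-covered. By Theorem~\ref{thm:prism} no independent set leaves exactly one vertex undominated, so Lemma~\ref{lem:avoid} gives two disjoint maximum independent sets. Every maximal pair then has size $2\alpha(G)$, which means that $G\in W_2$.

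For $n\ge3$ we show that every triangle-free graph $G$, connected or not, for which $G\cp K_n$ is well-covered is $n$-colorable. This suffices, because every maximal partial $n$-coloring must then color all of $G$, whereas a vertex of degree at least $n$ stays uncolored once $n$ of its neighbors receive different colors.

If $P$ is a maximal independent set of $G$, then appending $P$ to a maximal partial $(n-1)$-coloring of $G-P$ gives a maximal partial $n$-coloring of $G$. Hence $(G-P)\cp K_{n-1}$ is well-covered, and by induction we need only treat $n=3$. Let $G$ be a counterexample of least order. If a vertex $v$ had degree at most $2$, then every maximal partial $3$-coloring of $G-v$ would become one of $G$ on coloring $v$. By minimality $G-v$, and so also $G$, would be $3$-colorable. Thus $\delta(G)\ge3$. We need the following property.
\begin{enumerate}
\item[$(*)$] In a maximal partial $3$-coloring of $G$, a vertex of one class that has an uncolored neighbor and a neighbor in a second class also has a neighbor in the third.
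\end{enumerate}
Suppose that $(*)$ fails in $(A,B,P)$ for a vertex $v\in A$ with a neighbor in $P$ and none in $B$. Enlarge $P$ to a maximal independent set $P'$ of $G$. Then $(A-P',B-P',P')$ colors the same vertices as before, and so is maximal. The neighbors of $v$ in $G-P'$ are its uncolored neighbors, and $B-P'$ dominates them. So $v$ is isolatable but not isolated in $G-P'$, contrary to Theorem~\ref{thm:prism}. This proves $(*)$.

Fix a maximal independent set $P$ of $G$, and let $G'=G-P$. By the case $n=2$, applied to its nontrivial components, $G'$ is well-covered. It is not bipartite, so it has a vertex $y$ of degree at least $2$. Let $I$ be a maximal independent set of $G'-N[y]$. As $y$ is not isolatable in $G'$, it has a neighbor $x$ in $G'$ that $I$ does not dominate. The set $I+x$ has the same size as $I+y$, so it is maximal independent in $G'$. Let $B$ be a maximal independent set of $G'-(I+x)$ containing a neighbor of $y$. Then $(I+x,B,P)$ is a maximal partial $3$-coloring in which $y$ is uncolored. The coloring $(I+y,B,P)$ has the same size and so is also maximal.

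We claim that $I$ dominates $N(y)\cap P$. A vertex $w\in N(y)\cap P$ with no neighbor in $I$ has none in $I+x$, as $G$ is triangle-free. By $(*)$ for the first coloring it has none in $B$. Then its neighbors other than $y$ are uncolored in the second coloring, where $w$ violates $(*)$. This proves the claim.

Let $M$ be a maximal independent set of $G$ containing $I+x$. Since $M-(I+x)\subseteq P$, the claim gives $M\cap N(y)=\{x\}$. So $y$ has at least two neighbors in $G-M$, and by Theorem~\ref{thm:prism} one of them, say $z$, is not dominated by the independent set $N(x)-y$. Let $z'$ be another, and enlarge $(M,\,(N(x)-y)+z,\,\{z'\})$ to a maximal partial $3$-coloring. The vertex $y$ remains uncolored, and all other neighbors of $x$ lie in the second class. Thus $x$ violates $(*)$, and this contradiction completes the proof.
\end{proof}

\end{document}
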